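\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cI}{{\mathscr I}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\td}{td}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
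\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Theta groups in arbitrary rank]{Theta groups of sheaves of arbitrary rank on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Grady attached a theta group to every simple translation invariant sheaf on a hyperk\"ahler manifold of Kummer or OG6 type. He studied it for line bundles and for a family of rank $4$ bundles on fourfolds. We treat all ranks and all dimensions. When the determinant is primitive we compute the commutator pairing from the rank and the first two Chern classes. Under a modularity hypothesis this yields one criterion, valid for both deformation types, for the theta group to be a Heisenberg group. For type OG6 it corrects O'Grady's criterion for line bundles. For arbitrary determinant no such criterion exists: all pairings are realized by stable bundles in a single class of the Grothendieck group. Lastly we determine the ranks in which Heisenberg groups occur on very general polarized varieties of Kummer type, under a condition on the divisibility which always holds for fourfolds.
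\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background and motivation}
Throughout the paper $X$ is a compact hyperk\"ahler (HK) manifold of type $\Kum_n$, $n\ge2$, or of type OG6, and $q$ is its Beauville--Bogomolov--Fujiki form. We put $N=n+1$ in the first case and $N=2$ in the second. The group of automorphisms acting trivially on $H^2(X)$ contains a distinguished abelian subgroup $T=T(X)$, the group of translations. For type $\Kum_n$ it has index $2$ and is isomorphic to $(\ZZ/N)^4$, see~\cite{BNS}. For type OG6 it is the whole group and is isomorphic to $(\ZZ/2)^8$, see~\cite{MW}.

Let us call a coherent sheaf $\cF$ on $X$ \emph{admissible} if it is simple and $g^*\cF\cong\cF$ for all $g\in T$. Adapting a construction of Mumford~\cite{Mu}, O'Grady~\cite{OG} considered the group $\cG(\cF)$ of pairs formed by an element $g\in T$ and an isomorphism $\cF\to g^*\cF$. This \emph{theta group} is a central extension of $T$ by $\CC^*$, determined by its commutator pairing $e^{\cF}\colon T\times T\to\CC^*$. It is a Heisenberg group when $e^{\cF}$ is non degenerate, and then $H^0(X,\cF)$ is a sum of Schr\"odinger representations. This structure has since been used to study projective models of fourfolds of Kummer type~\cite{ABGR,GRS}.

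The main theorems of~\cite{OG} are criteria for $e^{\cF}$ to be non degenerate when $\cF$ is a primitive line bundle, or one of the rank $4$ bundles on fourfolds constructed in~\cite{OG4}. One would like to read the theta group of any admissible sheaf from its characteristic classes. We determine how far this is possible.

\subsection{Main results}
Let $\cF$ be a sheaf of rank $r$. Its discriminant is $\Delta(\cF)=2rc_2(\cF)-(r-1)c_1(\cF)^2$. We denote by $m(\cF)$ the largest divisor of $N$ which divides both $r$ and $c_1(\cF)\in H^2(X;\ZZ)$. Thus $m(\cF)=1$ if $c_1(\cF)$ is primitive, and also if $\cF$ is any line bundle. Let $q^\vee\in H^4(X;\QQ)$ be the class of the dual of $q$.

\begin{thm}\label{thm:criterion}
Let $\cF$ be an admissible sheaf on $X$ of rank $r>0$ with $m(\cF)=1$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\Delta(\cF)$ is a linear combination of $q^\vee$ and $c_2(X)$;
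\item[(b)] $X$ is a very general polarized variety of type $\Kum_n$, with $n$ even.
\end{enumerate}
Then $\cG(\cF)$ is a Heisenberg group if and only if
\begin{equation}\label{eq:criterion}
\gcd\left\{N,\ \tfrac12q(c_1(\cF))\right\}=1 .
\end{equation}
In case \textup{(a)} the rank is necessarily prime to $N$, and $e^{\cF}$ is the unique $r$-th root of $e^{\det\cF}$.
\end{thm}

Hypothesis (a) holds for line bundles and for the bundles of~\cite{OG4}. Hence Theorem~\ref{thm:criterion} contains Theorems~1.1 and~1.3 of~\cite{OG} (the condition on the divisibility in the former is a consequence of~\eqref{eq:criterion}). It disagrees with Theorem~1.2 of~\cite{OG}, according to which a primitive line bundle of divisibility $2$ on a manifold of type OG6 never has a Heisenberg theta group. The corrected statement is the following, where $\dv(L)\ge0$ generates the ideal $q(c_1(L),H^2(X;\ZZ))$. We explain the discrepancy in Remark~\ref{rmk:correction}.

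\begin{thm}\label{thm:og6}
Let $L$ be a line bundle on a manifold of type OG6. If $q(L)\equiv2\pmod4$ then $e^L$ is non degenerate, whatever the divisibility of $L$. If $q(L)\equiv0\pmod4$ then $e^L$ is trivial when $\dv(L)$ is even, and has radical $(\ZZ/2)^4$ when $\dv(L)$ is odd.
\end{thm}

The next result applies to all admissible sheaves. Explicit formulae for Item~(1) are given in Theorems~\ref{thm:kum} and~\ref{thm:og6precise}.

\begin{thm}\label{thm:chern}
\begin{enumerate}
\item Let $\cF,\cF'$ be admissible sheaves on $X$ with the same rank, $c_1$ and $c_2$, and let $m=m(\cF)$. Then $(e^{\cF})^m=(e^{\cF'})^m$.
\item The exponent is optimal. If $X$ is projective and $m$ divides $N$, there are slope stable admissible vector bundles $\cF,\cF'$ with the same class in the Grothendieck group $K_0(X)$, such that $m(\cF)=m$ and $e^{\cF}/e^{\cF'}$ has order $m$.
\item If $X$ is projective, there is a class in $K_0(X)$ such that every alternating pairing on $T$ is the commutator pairing of a slope stable admissible vector bundle in that class.
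\end{enumerate}
\end{thm}

By Item~(3), no criterion in terms of characteristic classes can cover all admissible sheaves. One may still ask in which ranks Heisenberg groups occur. For an integer $k$, let $N_k$ be the largest divisor of $N$ all of whose prime factors divide $k$. Recall that for type $\Kum_n$ the divisibility of a primitive class divides $2N$.

\begin{thm}\label{thm:ranks}
Let $(X,h)$ be a very general polarized variety of type $\Kum_n$, with $h$ primitive, $q(h)=2e$ and $\dv(h)=d$. Assume that $\gcd\{d,2N/d\}=1$. For $r>0$ the following are equivalent:
\begin{enumerate}
\item some admissible sheaf of rank $r$ has a Heisenberg theta group;
\item some slope stable admissible sheaf of rank $r$ has a Heisenberg theta group;
\item $N_eN_d$ divides $r$.
\end{enumerate}
\end{thm}

The hypothesis on $d$ holds if $d=1$ or $d=2N$, and for every $d$ if $n+1$ is odd and square-free. On a very general polarized fourfold, for instance, the least such rank is $1$ if $3\nmid e$, it is $3$ if $3\mid e$ and $3\nmid d$, and it is $9$ if $3\mid d$. The implication from (3) to (2) holds for every polarized variety of Kummer type. We do not know whether the converse holds for the remaining divisibilities, and we have no analogue of Theorem~\ref{thm:ranks} for type OG6.

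\subsection{Outline of the paper}
In Section~\ref{sec:twisted} we replace an admissible sheaf by its class in equivariant topological $K$-theory. This class can be carried to any deformation of $X$, whether or not the sheaf deforms. We then compute commutators by integrating Chern characters over $\PP^1$-bundles on real $2$-tori.

Sections~\ref{sec:kum} and~\ref{sec:og6} deal with the two deformation types. In each case suitable $\PP^1$-bundles are found in the exceptional divisor of the standard model. This proves Theorem~\ref{thm:criterion}(a), Theorem~\ref{thm:og6} and Theorem~\ref{thm:chern}(1).

In Section~\ref{sec:stable} we construct stable sheaves with a prescribed pairing by elementary modifications, in the manner of Maruyama~\cite{Mr}. This completes the proof of Theorem~\ref{thm:chern}.

Section~\ref{sec:general} contains the proofs of Theorem~\ref{thm:criterion}(b) and Theorem~\ref{thm:ranks}. The latter is in effect a statement about the index of Brauer classes on $[X/T]$. The idea of bounding an index from below by integrality of twisted Hodge classes is taken from Hotchkiss~\cite{Ho}, see also~\cite{dJP}.

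\section{Theta groups and twisted bundles}\label{sec:twisted}
\subsection{Twisted classes}
Let $G$ be a finite abelian group, and let $\Alt(G)$ be the group of alternating bicharacters of $G$. Each $\alpha\in\Alt(G)$ is the commutator of a central extension $G_\alpha$ of $G$ by $U(1)$, unique up to isomorphism. A representation of $G_\alpha$ has \emph{weight one} if $U(1)$ acts by scalar multiplication. The irreducible ones have dimension $[G:\Rad\alpha]^{1/2}$.

Suppose that $G$ acts on a compact manifold $Y$. We let $K_\alpha(Y)$ be the weight one summand of the equivariant topological $K$-group $K_{G_\alpha}(Y)$, see~\cite{Se}, and we call its elements \emph{$\alpha$-twisted}. Rank and Chern classes refer to the underlying class in $K(Y)$. We use the following standard facts.
\begin{itemize}
\item Twists multiply under tensor product. The determinant of an $\alpha$-twisted class of rank $r$ is an $\alpha^r$-twisted line bundle.
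\item A class with trivial twist is $G$-equivariant. If $G$ acts freely, it descends to $Y/G$.
\item Equivariant holomorphic maps and equivariant $\PP^1$-bundles have Gysin maps $f_!$, which preserve the twist. The underlying classes obey the Riemann--Roch formula.
\end{itemize}
An admissible sheaf $\cF$ defines an $e^{\cF}$-twisted class on $X$ with the same Chern character. To see this, tensor $\cF$ with the sheaf of real analytic functions and resolve it by real analytic vector bundles as in~\cite{AH}, choosing at each step a finite dimensional space of generating sections which is stable under the theta group.

\begin{lmm}
Every $c\in H^2(X;\ZZ)$ is the first Chern class of an $\alpha$-twisted line bundle for exactly one $\alpha=:\eps(c)$ in $\Alt(T)$.
\end{lmm}
\begin{proof}
Take a smooth line bundle of class $c$ and a unitary connection with $T$-invariant curvature. Since $X$ is simply connected, each $g\in T$ has a unitary lift preserving the connection, unique up to $U(1)$. This proves existence.

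For uniqueness we may assume that $c=0$. Averaging gives an invariant connection. Its curvature is the differential of an invariant $1$-form, so there is an invariant flat connection. The parallel sections form a one dimensional representation of $T_\alpha$ of weight one, and hence $\alpha=1$.
\end{proof}

Thus $\eps$ is a homomorphism, $e^L=\eps(c_1(L))$ for a holomorphic line bundle $L$, and
\begin{equation}\label{eq:det}
\alpha^{r}=\eps(c_1(E))\qquad\text{for every $E\in K_\alpha(X)$ of rank $r$.}
\end{equation}
In a family of HK manifolds the groups of translations form a local system acting on the fibers~\cite[Theorem~2.1]{HT}. By the equivariant Ehresmann theorem, a chain of deformations from $X$ to $X'$ gives a diffeomorphism $X\to X'$ which is equivariant for an isomorphism $T(X)\cong T(X')$. We call it a \emph{transport}. It carries twisted classes to twisted classes, and it respects $q$, $c_2(X)$ and $\eps$.

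\subsection{Restriction to real tori}
Let $S=\RR^2/\ZZ^2$, with the action of the group $G$ generated by the translations $g_1=(1/N,0)$ and $g_2=(0,1/N)$. We write $\ee(t)=\exp(\pm2\pi it)$. The sign is fixed once and for all by the next lemma, and it plays no r\^ole.

\begin{lmm}\label{lmm:torus}
If $E\in K_\alpha(S)$ has rank $r$, then $\alpha(g_1,g_2)^r=\ee\big(N^{-2}\int_Sc_1(E)\big)$.
\end{lmm}
\begin{proof}
Passing to the determinant, we may assume that $E$ is a line bundle. Give it an invariant unitary connection. Choose the lift $\wt g_i$ of $g_i$ so that $\wt g_i\colon E_0\to E_{g_i}$ is parallel transport along the segment from $0$ to $g_i$. By invariance, parallel transport from $0$ to $g_1+g_2$ along the two halves of the boundary of the square $[0,1/N]^2$ is given by $\wt g_1\wt g_2$ and $\wt g_2\wt g_1$. So the commutator is the holonomy around the square. The Chern form is invariant, hence its integral over the square is $N^{-2}\int_Sc_1(E)$.
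\end{proof}

\begin{lmm}\label{lmm:ruled}
Let $\pi\colon P\to S$ be a $G$-equivariant $\PP^1$-bundle, with relative tangent bundle $\Theta_\pi$. Let $H$ be a $\beta$-twisted line bundle on $P$ with $2c_1(H)=c_1(\Theta_\pi)$. If $E\in K_\alpha(P)$ has degree $b$ on the fibers, then
\[
(\alpha\beta^{-1})(g_1,g_2)^b=\ee\Big(N^{-2}\int_P\ch_2(E)\Big).
\]
\end{lmm}
\begin{proof}
The class $c_1(\Theta_\pi)^2$ is pulled back from $H^4(S)=0$. Hence $\td(\Theta_\pi)=\ch(H)$, and the $\alpha\beta^{-1}$-twisted class $\pi_!(E\otimes H^{-1})$ has Chern character $\pi_*\ch(E)$. Its rank is $b$ and its degree is $\int_P\ch_2(E)$. Now apply Lemma~\ref{lmm:torus}.
\end{proof}

\section{The commutator pairing for HK manifolds of Kummer type}\label{sec:kum}
\subsection{Preliminaries on generalized Kummers}
Let $A=V_\RR/V$ be a complex torus of dimension $2$. We view $H^2(A;\ZZ)$ as the group of alternating forms on $V$, so that $\Pf(\ell)=\frac12\ell\cdot\ell$. Let $K_n(A)\subset A^{[N]}$ be the generalized Kummer manifold. Its group of translations is $T=A[N]$, and
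\[
H^2(K_n(A);\ZZ)=\mu(H^2(A;\ZZ))\oplus\ZZ\delta,\qquad \tfrac12q(\mu(\ell)+x\delta)=\Pf(\ell)-Nx^2 .
\]
Here $\mu$ is the symmetrization map and $2\delta$ is the class of the divisor of non reduced subschemes. A transport $X\to K_n(A)$ will be called a \emph{frame}. Put
\[
\eps_\ell(y/N,y'/N)=\ee(-\ell(y,y')/N),\qquad y,y'\in V.
\]
The map $\ell\mapsto\eps_\ell$ identifies $H^2(A;\ZZ/N)$ with $\Alt(T)$, and $\eps_\ell$ is non degenerate if and only if $\Pf(\ell)$ is prime to $N$.

Fix an effective $0$-cycle of degree $n$ and sum zero on $A$, with one double point and all other points simple. Let $\Gamma\cong\PP^1$ be the curve of subschemes with this cycle. Let $A^0$ be the set of $a\in A$ such that $-Na$ is not in its support. The complement of $A^0$ is finite, so $H^2(A^0)=H^2(A)$. Consider the map
\[
\phi\colon\Gamma\times A^0\longrightarrow K_n(A),\qquad (Z,a)\longmapsto (Z+a)\cup\{-na\}.
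\]
It is $T$-equivariant, because $-n\tau=\tau$ for $\tau\in T$. By translation invariance, the pull-backs under $\phi$ of the tangent bundle of $A^{[N]}$ and of the tautological bundle $\cO^{[N]}$ come from $\Gamma$. Recall that $\delta=-c_1(\cO^{[N]})$ and that $K_n(A)$ has trivial normal bundle in $A^{[N]}$. If $\eta$ is the class of a point of $\Gamma$, we get
\begin{equation}\label{eq:pullback}
\phi^*\mu(\ell)=(n+n^2)\ell=nN\ell,\qquad \phi^*\delta=-\eta,\qquad\phi^*c_2(K_n(A))=0 .
\end{equation}
For a twisted class $E$ on $K_n(A)$ we define, by integration along $\Gamma$,
\[
\kappa_E=\frac1N\int_\Gamma\phi^*\ch_2(E)\in H^2(A;\QQ).
\]

\subsection{Main result}
\begin{thm}\label{thm:kum}
We have $\eps(\mu(\ell)+x\delta)=\eps_\ell$. Let $E$ be an $\eps_\ell$-twisted class on $K_n(A)$ of rank $r$, with $c_1(E)=\mu(\lambda)+x\delta$. Then $\kappa_E$ is integral and
\begin{equation}\label{eq:kum}
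r\ell\equiv\lambda,\qquad x\ell\equiv\kappa_E\pmod N .
\end{equation}
\end{thm}
\begin{proof}
Let $y,y'\in V$. For general $a_0\in A$, the map $(s,t)\mapsto a_0+sy+ty'$ sends $S$ into $A^0$. It is equivariant for $g_1\mapsto y/N$ and $g_2\mapsto y'/N$. Apply Lemma~\ref{lmm:torus} to $\{Z\}\times S$. By~\eqref{eq:pullback}, the value of $\eps(\mu(\ell)+x\delta)$ at $(y/N,y'/N)$ is $\ee(n\ell(y,y')/N)$. This proves the first assertion, and the first congruence follows from~\eqref{eq:det}.

Next apply Lemma~\ref{lmm:ruled} to $\Gamma\times S$, with $H=\cO_\Gamma(1)$, $\beta=1$ and $b=-x$. We get $\ee(x\ell(y,y')/N)=\ee(\kappa_E(y,y')/N)$, which proves the rest.
\end{proof}

For holomorphic line bundles the first assertion is, up to inversion of the pairing, Propositions~3.6 and~3.8 of~\cite{OG}. It shows that $\eps(c)$ is non degenerate if and only if $\frac12q(c)$ is prime to $N$.

Let $E$ be the class of an admissible sheaf $\cF$ in some frame. By the first congruence $\gcd\{r,N\}$ divides $\lambda$, and so
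\begin{equation}\label{eq:m}
m(\cF)=\gcd\{r,x,N\}.
\end{equation}
Therefore~\eqref{eq:kum} determines $m(\cF)\ell$ modulo $N$. This proves Theorem~\ref{thm:chern}(1) for Kummer type.

\begin{expl}
Let $\vartheta$ be a principal polarization of $A$. The tautological bundle $\cO_A(N\vartheta)^{[N]}$ on $K_n(A)$ is stable~\cite{RZ}. It has $r=N$, $\lambda=N\vartheta$, $x=-1$ and $\kappa=\vartheta$. Thus $\ell\equiv-\vartheta$, and the theta group is a Heisenberg group although~\eqref{eq:criterion} fails. So Theorem~\ref{thm:criterion} needs a hypothesis such as (a) or (b).
\end{expl}

\begin{lmm}\label{lmm:frame}
Suppose that in some frame a class on $X$ has twist $\eps_\ell$. Let $a\in H^2(A;\ZZ)$ satisfy $a\cdot a=0$. There is another frame, in which the twist is still $\eps_\ell$, and in which the coordinates $(\lambda,x)$ of each class $\mu(\lambda)+x\delta$ are replaced by
\begin{equation}\label{eq:frame}
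\big(\lambda+N(2x+a\cdot\lambda)a,\ x+a\cdot\lambda\big).
\end{equation}
\end{lmm}
\begin{proof}
Formula~\eqref{eq:frame} defines a unipotent isometry which acts trivially on the discriminant group. Every orientation preserving isometry of determinant $1$ acting trivially on the discriminant group is a monodromy operator~\cite[Theorem~1.4]{Mk}. Compose the frame with a transport inducing this isometry. The twist $\eps(\mu(\ell))$ is unchanged, because~\eqref{eq:frame} does not change the first coordinate modulo $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}(a) for Kummer type}
By~\eqref{eq:det} it suffices to prove that $r$ is prime to $N$. Suppose that a prime $p$ divides $r$ and $N$. Choose a frame and write
\[
e^{\cF}=\eps_\ell,\qquad c_1(\cF)=\mu(\lambda)+x\delta,\qquad\Delta(\cF)=b\,q^\vee+b'c_2(X).
\]
By~\eqref{eq:m}, $p\nmid x$. The class $q^\vee$ is the sum of $-\delta^2/2N$ and of a quadratic expression in classes $\mu(\nu)$. Hence $\int_\Gamma\phi^*\Delta(\cF)=0$ by~\eqref{eq:pullback}. Since $2r\ch_2=c_1^2-\Delta$, we get $\kappa_{\cF}=-nx\lambda/r$. The second congruence in~\eqref{eq:kum} now gives
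\begin{equation}\label{eq:slope}
\lambda-r\ell\in rN\cdot H^2(A;\ZZ_{(p)}).
\end{equation}
This holds in every frame. Applying Lemma~\ref{lmm:frame} with $a$ primitive, we find that $r$ divides $2x+a\cdot\lambda$ in $\ZZ_{(p)}$. As $p\mid\lambda$, it follows that $p=2$. In particular $N\ge4$. We reach a contradiction by evaluating $\Delta(\cF)$ on two more cycles.

The first is a fiber $\PP^1\times\PP^1$ of the Hilbert--Chow map, over a cycle with two double points. On it the classes $\mu(\nu)$ vanish and $\int\delta^2=2$. Also $\int c_2(X)=0$, because the tangent bundle of $A^{[N]}$ restricts to a sum of pull-backs of degree $0$ bundles on the two factors. Therefore
\[
-b/N=\int\Delta(\cF)=2r\int c_2(\cF)-2(r-1)x^2\equiv2\pmod4,
\]
and $\ord_2(b)=\ord_2(N)+1$.

For the second cycle, let $y_1,\dots,y_4$ be a basis of $V$, and let $z_1,\dots,z_N\in A$ be general points with sum zero. For $s\in\RR^4$ put $w(s)=\sum s_iy_i$. Put $z_i(s)=z_i+s_iy_i$ for $i\le4$, and $z_i(s)=z_i$ for $i>4$. These $N$ points are distinct for every $s$. Thus
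\[
s\longmapsto\{z_1(s)-w(s)/N,\dots,z_N(s)-w(s)/N\}
\]
maps $\RR^4/N\ZZ^4$ to the locus of reduced subschemes in $K_n(A)$, equivariantly for an isomorphism $(\ZZ/N)^4\cong T$.

Let $L$ be a twisted line bundle of class $\mu(\ell)$. Then $E=\cF\otimes L^{-1}$ has trivial twist and $\Delta(E)=\Delta(\cF)$. Its pull-back descends to $\RR^4/\ZZ^4$, which we identify with $A$ by means of $w$. In the rational cohomology of this torus $\delta$ and $c_2(X)$ vanish, while $\mu(\nu)$ becomes $\sum_i(z_i-w/N)^*\nu=-\nu/N$. Since $b_2(A)=6$, we get $\int\Delta(E)=6b/N^2$. On the other hand $r$ is even, and the first Chern class $-(\lambda-r\ell)/N$ of the descended class is even by~\eqref{eq:slope}. Hence $4$ divides $\int\Delta(E)$. This is absurd, because $\ord_2(6b/N^2)=2-\ord_2(N)\le1$. \qed

\section{The commutator pairing for HK manifolds of type OG6}\label{sec:og6}
\subsection{Preliminaries on the standard model}
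Let $A$ be a principally polarized abelian surface with N\'eron--Severi group $\ZZ\vartheta$. Let $K$ be the Albanese fiber over the origin of the moduli space of semistable sheaves on $A$ with Mukai vector $v=(2,0,-2)$. Let $\wt K\to K$ be the symplectic resolution of~\cite{OG6}, and let $M=A\times\wh A$. We recall four facts.

(i) The group of translations of $\wt K$ is $T=M[2]$. It acts by translating sheaves and by tensoring them with line bundles~\cite{MW}.

(ii) Let $\cP$ be the Poincar\'e bundle. The $T$-equivariant map
\[
\iota\colon M\longrightarrow K,\qquad(a,b)\longmapsto(\cI_a\otimes\cP_b)\oplus(\cI_{-a}\otimes\cP_{-b})
\]
identifies $M/\pm1$ with the singular locus of $K$. Away from $\iota(M[2])$ the singularities are transversally of type $A_1$, see~\cite[Section~2]{MRS}. So the exceptional divisor $\wt\Sigma\subset\wt K$ pulls back to a $T$-equivariant $\PP^1$-bundle over $M\setminus M[2]$.

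(iii) The class of $\wt\Sigma$ is $2\zeta$ with $\zeta$ integral, and $H^2(\wt K;\ZZ)=\theta(v^\perp)\oplus\ZZ\zeta$. Here $\theta$ is the Donaldson--Mukai--Le Potier homomorphism, which factors through $H^2(K;\ZZ)$, see~\cite{Ra,PR1,PR2}. The elements of $v^\perp$ are the vectors $(s,\ell,s)$ with $s\in\ZZ$ and $\ell\in H^2(A;\ZZ)$, and
\begin{equation}\label{eq:qog6}
\tfrac12q\big(\theta(s,\ell,s)+t\zeta\big)=\Pf(\ell)-s^2-t^2 .
\end{equation}
Up to a global sign, the pull-back of $\theta(w)$ to the base of a flat family $\cE$ of semistable sheaves is the degree $2$ part of the push-forward of $\ch(\cE)w^\vee$. For algebraic $w$ this is the defining property of the determinant line bundle. The general case follows, because the classes which become algebraic on small deformations of $(A,\vartheta)$ span $v^\perp\otimes\QQ$.

(iv) The prime divisor $\wt B\subset\wt K$ whose general point is a stable non locally free sheaf satisfies $q(\wt B)=-4$ and $q(\wt B,\zeta)=2$, see~\cite[Theorem~3.5.1]{Ra}.

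By (iv), $[\wt B]+\zeta$ is an algebraic class of square $-2$ orthogonal to $\zeta$. It is therefore $\theta(s,k\vartheta,s)$ with $k^2-s^2=-1$, that is,
\begin{equation}\label{eq:B}
[\wt B]=\pm\theta(1,0,1)-\zeta .
\end{equation}

The family of the sheaves $\cI_a\otimes\cP_b$ has Chern character $(1-[\mathrm{diagonal}])\,e^{c_1(\cP)}$. Since $-1$ acts trivially on $H^2(M)$, fact (iii) gives
\begin{equation}\label{eq:iota}
\iota^*\theta(s,\ell,s)=\pm2\,\Omega_{s,\ell},\qquad\Omega_{s,\ell}:=\ell-s\,c_1(\cP)+\wh\ell,
\end{equation}
where $\wh\ell=-\frac12\int_A\ell\,c_1(\cP)^2\in H^2(\wh A;\ZZ)$. Choose dual bases of $H_1(A;\ZZ)$ and $H_1(\wh A;\ZZ)$. The matrix of $\wh\ell$ is the Hodge dual of that of $\ell$, so that
\begin{equation}\label{eq:matrix}
\Omega_{s,\ell}=\begin{pmatrix}\ell&-sI\\ sI&\wh\ell\end{pmatrix},\qquad \ell\,\wh\ell=\wh\ell\,\ell=-\Pf(\ell)I .
\end{equation}
For $\Omega\in H^2(M;\ZZ)$, let $(-1)^\Omega\in\Alt(T)$ be the pairing $(y/2,y'/2)\mapsto(-1)^{\Omega(y,y')}$, where $y,y'\in H_1(M;\ZZ)$. Thus $\omega:=(-1)^{\Omega_{1,0}}$ is the Weil pairing on $A[2]\times\wh A[2]$.

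Given $y,y'$, map $S$ to a general translate of the torus they span, as in the proof of Theorem~\ref{thm:kum}. The image avoids $M[2]$. By (ii) we obtain a $G$-equivariant $\PP^1$-bundle $\pi\colon P_{y,y'}\to S$, with an equivariant map to $\wt K$. By adjunction, $-2\zeta$ pulls back to $c_1(\Theta_\pi)$.

\subsection{Main result}
\begin{thm}\label{thm:og6precise}
We have
\begin{equation}\label{eq:epsog6}
\eps\big(\theta(s,\ell,s)+t\zeta\big)=(-1)^{\Omega_{s+t,\ell}}.
\end{equation}
If $E\in K_\alpha(\wt K)$ and $c_1(E)=\theta(s,\lambda,s)+t\zeta$, then
\begin{equation}\label{eq:og6}
(\alpha\omega)(y/2,y'/2)^t=\ee\Big(\frac14\int_{P_{y,y'}}\ch_2(E)\Big).
\end{equation}
\end{thm}
\begin{proof}
Let $L$ be a twisted line bundle of class $\theta(s,\ell,s)$, pulled back to $P_{y,y'}$. By~\eqref{eq:iota} and Riemann--Roch, $\pi_!L$ has rank $1$ and degree $\pm2\Omega_{s,\ell}(y,y')$. Lemma~\ref{lmm:torus} gives~\eqref{eq:epsog6} for $t=0$.

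The divisor $\wt B$ is $T$-invariant, so $\cO(\wt B)$ is $T$-equivariant. By~\eqref{eq:B} we get $\eps(\zeta)=\eps(\theta(1,0,1))=\omega$. This proves~\eqref{eq:epsog6} in general. Formula~\eqref{eq:og6} is Lemma~\ref{lmm:ruled} with $c_1(H)=-\zeta$, $\beta=\omega$ and $b=-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:og6}]
Transport $c_1(L)$ to a class $\theta(s,\ell,s)+t\zeta$, and put $s'=s+t$. By~\eqref{eq:qog6} we have $\frac12q(L)\equiv\Pf(\ell)+s'\pmod2$, and $\dv(L)$ is even if and only if $\ell$ is even. By~\eqref{eq:matrix}, $\det\Omega_{s',\ell}=(s'^2-\Pf(\ell))^4$. Hence $e^L$ is non degenerate if and only if $\frac12q(L)$ is odd.

Suppose that $\frac12q(L)$ is even, and reduce~\eqref{eq:matrix} modulo $2$. If $\ell$ is even then so is $s'$, and the matrix vanishes. If $s'$ is odd, the off-diagonal blocks are the identity and the diagonal blocks are mutually inverse, so the rank is $4$. In the remaining case the off-diagonal blocks vanish and each diagonal block has rank $2$.
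\end{proof}

\begin{rmk}\label{rmk:correction}
Theorem~\ref{thm:og6} agrees with~\cite[Theorem~4.1]{OG} except when $\dv(L)=2$ and $q(L)\equiv-2\pmod8$. In that case $e^L$ is stated there to be trivial. This is already incompatible with the cases of divisibility $1$. In fact $\theta(0,\vartheta,0)$ and $\theta(0,\vartheta,0)+\zeta$ have divisibility $1$ and squares $2$ and $0$. Their pairings are therefore different, and so $\eps(\zeta)\ne1$.

The discrepancy comes from~\cite[Proposition~4.6]{OG}, which asserts that the action of $T$ lifts to the double cover branched along $\wt\Sigma$ (for these covers see~\cite{MRS,FF}). Each element of $T$ does lift. But since $\eps(\zeta)=\omega$, the lifts form an extraspecial group of order $2^9$.

For example, let $L$ be ample with $q(L)=6$ and $\dv(L)=2$. Then $H^0(X,L)$, which has dimension $80$, is the sum of five Schr\"odinger representations.
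\end{rmk}

\subsection{Proof of Theorems~\ref{thm:chern}(1) and~\ref{thm:criterion}(a) for type OG6}
If $m(\cF)=2$ there is nothing to prove. If $r$ is odd, both statements follow from~\eqref{eq:det} and Theorem~\ref{thm:og6}. So suppose that $m(\cF)=1$ and that $r$ is even. Transport $\cF$ to $\wt K$ and write $c_1(\cF)=\theta(s,\lambda,s)+t\zeta$. By~\eqref{eq:det} we have $\eps(c_1(\cF))=1$, so $\lambda$ and $s+t$ are even. Since $c_1(\cF)$ is not even, $s$ and $t$ are odd. Hence~\eqref{eq:og6} determines $e^{\cF}$, and Theorem~\ref{thm:chern}(1) follows.

It remains to see that this case does not occur under hypothesis (a). On $P=P_{y,y'}$ the class $\zeta^2$ and all products $\theta(w)\theta(w')$ vanish, and so $\int_Pq^\vee=0$. The tangent bundle of $\wt K$ pulls back to the class $4+\Theta_\pi+\Theta_\pi^{-1}$, and so $\int_Pc_2(\wt K)=0$. Thus $\int_P\Delta(\cF)=0$ and
\[
\frac14\int_P\ch_2(\cF)=\frac1{8r}\int_Pc_1(\cF)^2=\pm\frac{t\,\Omega_{s,\lambda}(y,y')}{2r}.
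\]
By~\eqref{eq:og6} this number belongs to $\frac12\ZZ$. Since $s$ and $t$ are odd, we can choose $y,y'$ so that the numerator is odd. This contradicts the assumption that $r$ is even. \qed

\section{Stable sheaves with a prescribed commutator pairing}\label{sec:stable}
\subsection{The construction}
Let $h$ be an ample class on $X$. Degrees and slopes are taken with respect to $h$. Fix a smooth connected very ample divisor $D$ whose translates $gD$, $g\in T$, are pairwise distinct. For $\beta\in\Alt(T)$, let $\CC_\beta[T]$ be the representation of $T_\beta$ induced from the weight one character of $U(1)$. It has a basis $(u_g)_{g\in T}$ which $T_\beta$ permutes up to scalars.

\begin{prp}\label{prp:stable}
Let $W$ be a weight one representation of $T_\beta$ of dimension $r>0$. For all large $b$ there is a slope stable admissible sheaf $\cF$ of rank $r$ with $e^{\cF}=\beta$ and the following further property. If $W$ contains $\dim X$ copies of $\CC_\beta[T]$, then $\cF$ is locally free, of class $r[\cO_X]-|T|\,[\cO_D(bh)]$ in $K_0(X)$.
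\end{prp}
\begin{proof}
Let $\psi\colon W\otimes\cO_X\to\cO_D(bh)$ be a general homomorphism. Its translates under $T_\beta$ give a homomorphism
\[
\Psi\colon W\otimes\cO_X\longrightarrow\bigoplus_{g\in T}\cO_{gD}(bh).
\]
The kernel $\cF$ is preserved by $T_\beta$. It has rank $r$ and degree $-k$, where $k=|T|\deg D$.

Consider the saturated subsheaves $\cE\subset W\otimes\cO_X$ of rank strictly between $0$ and $r$, and of degree at least $-k$. By Grothendieck's lemma~\cite[Lemma~1.7.9]{HL} they are parametrized by a scheme of finite type, which does not depend on $b$. Such an $\cE$ is a subbundle at the generic point of $D$, so some $f\in W^\vee$ is non zero on $\cE|_D$. The subspace $f\otimes H^0(\cO_D(bh))$ meets $\{\psi\mid\psi(\cE)=0\}$ only in $0$. Hence the latter space has codimension at least $h^0(\cO_D(bh))$.

For large $b$ it follows that a general $\psi$ is non zero on every $\cE$ in the family. The family is invariant, so the same holds for all translates of $\psi$. Therefore $\deg(\cE\cap\cF)=\deg\cE-k\le-k$. The inequality $\deg(\cE\cap\cF)\le-k$ also holds trivially if $\deg\cE<-k$. So every non zero subsheaf of $\cF$ of rank less than $r$ has degree at most $-k$, and hence slope less than $-k/r$. Thus $\cF$ is slope stable. In particular it is simple, and the action of $T_\beta$ shows that it is admissible with $e^{\cF}=\beta$.

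Now let $W=(U\otimes\CC_\beta[T])\oplus W'$ with $\dim U=\dim X$. Let $\psi$ vanish on $W'$ and on $U\otimes u_g$ for $g\ne1$, and let it map $U\otimes u_1$ onto a space of sections generating $\cO_D(bh)$. For this $\psi$ the map $\Psi$ is surjective, and hence it is surjective for general $\psi$. Its target has homological dimension $1$, so $\cF$ is locally free. The class of $\cF$ is as stated because $gD$ is linearly equivalent to $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chern}(2) and (3)}
For Item~(3), take $W=\CC_\beta[T]^{\oplus\dim X}$ for each $\beta\in\Alt(T)$, with the same large $b$.

For Item~(2), let $\beta$ be the pull-back of a non degenerate pairing on a quotient $(\ZZ/m)^2$ of $T$. It has order $m$, and $T_\beta$ has a weight one representation $W_0$ of dimension $m$. Apply Proposition~\ref{prp:stable}, with the same $b$, to $W_0\oplus\CC_\beta[T]^{\oplus\dim X}$ and to $\CC^m\oplus\CC_1[T]^{\oplus\dim X}$. The two bundles have the same class, and their pairings are $\beta$ and $1$. Their rank is congruent to $m$ modulo $N$, and their first Chern class is divisible by $N$. \qed

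\section{Very general polarized varieties of Kummer type}\label{sec:general}
\subsection{Hodge classes}
In this section $(X,h)$ is a very general polarized variety of type $\Kum_n$. What we use is that the Hodge group of $H^2(X;\QQ)$ is $\mathrm{SO}(h^\perp)$. In particular the N\'eron--Severi group of $X$ is $\ZZ h$.

\begin{lmm}\label{lmm:hodge}
Let $\cF$ be an admissible sheaf on $X$, and choose a frame, with $h=\mu(\lambda)+x\delta$. After deforming the complex structure of $V_\RR/V$, we may assume that $A$ is an abelian surface with Hodge group $\Sp(V,\lambda)$, and that the components of $\ch(\cF)$ are Hodge classes on $K_n(A)$.
\end{lmm}
\begin{proof}
Since $q(h)>0$ we have $\lambda\cdot\lambda>0$. So we may deform $A$ to a very general abelian surface polarized by $\pm\lambda$, and this has the stated Hodge group. Note that $h$ then has type $(1,1)$ on $K_n(A)$.

By~\cite{LL,Ve}, the Lie algebra $\mathfrak{so}(H^2(X;\QQ))$ acts on $H^*(X;\QQ)$ compatibly with transport. For each HK complex structure, the operator acting on $H^{a,b}$ as $\sqrt{-1}(a-b)$ is a real element of this algebra. The annihilator of $\ch(\cF)$ is the Lie algebra of an algebraic group over $\QQ$ and contains the operator attached to $X$. Hence it contains $\mathfrak{so}(h^\perp)$, and so it contains the operator attached to $K_n(A)$.
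\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}\textup{(b)}]
In a frame write $e^{\cF}=\eps_\ell$ and $c_1(\cF)=\mu(\lambda)+x\delta$. Let $p$ be a prime factor of $N$, necessarily odd. If $p\nmid r$, then by~\eqref{eq:kum} $p$ divides $\Pf(\ell)$ if and only if it divides $\frac12q(c_1(\cF))$. If $p\mid r$ then $p\mid\lambda$, so $p$ divides $\frac12q(c_1(\cF))$. It suffices to show that in this case $p\mid\ell$.

Suppose not. By~\eqref{eq:m} we have $p\nmid x$, so $c_1(\cF)$ is a non zero multiple of $h$. Choose $A$ as in Lemma~\ref{lmm:hodge}. Since $\phi$ is algebraic, $\kappa_{\cF}$ is a Hodge class, and so it is proportional to $\lambda$. As $\kappa_{\cF}\equiv x\ell\pmod N$ is not divisible by $p$, we get $\lambda\in p\ZZ_{(p)}\kappa_{\cF}$. Hence the image of $\lambda$ in $H^2(A;\ZZ_{(p)})/\ZZ_{(p)}\ell$ is divisible by $pN$.

This holds in all the frames of Lemma~\ref{lmm:frame}, and $2x+a\cdot\lambda$ is prime to $p$. So the image of every isotropic class $a$ is divisible by $p$. This is absurd, since such classes generate $H^2(A;\ZZ)$.
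\end{proof}

\subsection{A lower bound for the rank}
From now on $h$ is primitive, of divisibility $d$.

\begin{prp}\label{prp:bound}
Let $p$ be a prime dividing $N$ but not $2N/d$. If $\cF$ is an admissible sheaf on $X$ of rank $r$ and $e^{\cF}$ is non degenerate, then $\ord_p(r)\ge2\ord_p(N)$.
\end{prp}
\begin{proof}
In this proof, integrality, divisibility and congruences of rational numbers refer to the ring $\ZZ_{(p)}$.

\emph{Step 1: choice of a frame.} In a frame write $e^{\cF}=\eps_\ell$ and $h=\mu(d\lambda)+x\delta$ with $\lambda\in H^2(A;\ZZ)$. Then $x$ is a unit. Choose a basis $y_1,\dots,y_4$ of $V$ such that
\[
\ell=\ell_{13}\,y_1^*\wedge y_3^*+\ell_{24}\,y_2^*\wedge y_4^* .
\]
The coefficients are units. Modulo $N$, the change of frame~\eqref{eq:frame} fixes $x$ and adds $(2N/d)xa$ to $\lambda$. The factor $(2N/d)x$ is a unit, and we may take for $a$ any integer multiple of a class $y_i^*\wedge y_j^*$. After finitely many such changes we may assume that
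\begin{equation}\label{eq:lambda}
\lambda\equiv y_1^*\wedge y_2^*\pmod N .
\end{equation}
We then choose $A$ as in Lemma~\ref{lmm:hodge}.

\emph{Step 2: passage to an abelian variety.} Let $R\subset\ZZ^N$ be the lattice of vectors with sum zero, with the standard scalar product $\langle\ ,\ \rangle$. The dual lattice $R^\vee\subset R_\QQ$ is generated by the orthogonal projections $w_1,\dots,w_N$ of the standard basis, and $\langle w_i,w_j\rangle=\delta_{ij}-1/N$. The group $T$ acts freely on $A\otimes R\subset A^N$ by diagonal translations, with quotient $A\otimes R^\vee$. We view rational cohomology classes on either variety as alternating forms on $V\otimes R^\vee$, and we abbreviate $y\otimes\xi$ to $y\xi$. For $\nu\in H^2(A)$ put
\[
\wt\nu(y\xi,y'\xi')=\nu(y,y')\langle\xi,\xi'\rangle .
\]

Resolve the natural rational map $A\otimes R\dashrightarrow K_n(A)$, equivariantly for $T$ and for the symmetric group $\mathfrak S_N$. We get a smooth projective variety $Y$, a birational morphism $\sigma\colon Y\to A\otimes R$ and a morphism $\rho\colon Y\to K_n(A)$, with $\rho^*\mu(\nu)=\sigma^*\wt\nu$. Put
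\[
u=\sigma_*\big(\rho^*\ch(\cF)\cdot\td(Y)\big),\qquad v=u\cdot e^{-\wt\ell},
\]
and let $u_i,v_i$ be the components of degree $2i$. If $L$ is a twisted line bundle of class $\mu(\ell)$, then $v=\ch(\sigma_!\rho^*(\cF\otimes L^{-1}))$. This $K$-class has trivial twist, so it descends to $A\otimes R^\vee$. Chern characters on a torus are integral. Therefore \emph{$v$ is integral on $V\otimes R^\vee$}.

The components of $u$ are Hodge classes invariant under $\mathfrak S_N$, and $u_0=r$. By the first fundamental theorem for $\Sp(V,\lambda)$, the ring of Hodge classes is generated by the products of $\lambda$ with symmetric bilinear forms on $R_\QQ$. The invariant bilinear forms on $R_\QQ$ are the multiples of $\langle\ ,\ \rangle$. The invariant quadrilinear forms are spanned by the three products $\langle\xi_i,\xi_j\rangle\langle\xi_k,\xi_l\rangle$ and by $\sum_i\xi_{1i}\xi_{2i}\xi_{3i}\xi_{4i}$. It follows that there are $t,c,a,b\in\QQ$ such that
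\[
u_1=t\wt\lambda,\qquad u_2=\tfrac12c\wt\lambda^2+(y_1^*\wedge y_2^*\wedge y_3^*\wedge y_4^*)\otimes f,
\]
where $f$ is the symmetric quadrilinear form
\[
f=a\big(\langle\xi_1,\xi_2\rangle\langle\xi_3,\xi_4\rangle+\langle\xi_1,\xi_3\rangle\langle\xi_2,\xi_4\rangle+\langle\xi_1,\xi_4\rangle\langle\xi_2,\xi_3\rangle\big)+Nb\sum_{i=1}^N\xi_{1i}\xi_{2i}\xi_{3i}\xi_{4i}.
\]

\emph{Step 3: integrality in degrees $2$ and $4$.} Let $\eta=w_1-w_2$ and $\eta'=w_1-w_3$. Both lie in $R$. Writing $\lambda_{ij}=\lambda(y_i,y_j)$, we have
\[
v_1(y_1w_1,y_2w_1)=t\lambda_{12}n/N,\qquad v_2(y_1w_1,y_2w_1,y_1\eta,y_2\eta')=-c\lambda_{12}^2/N .
\]
Hence $N$ divides $t$ and $c$. Put $r'=-r\ell_{13}\ell_{24}$ and
\[
\Phi(\xi_1,\xi_2,\xi_3,\xi_4)=f(\xi_1,\xi_2,\xi_3,\xi_4)+r'\langle\xi_1,\xi_3\rangle\langle\xi_2,\xi_4\rangle .
\]
Since $v_2=u_2-t\wt\lambda\wt\ell+\frac12r\wt\ell^2$, the difference
\begin{equation}\label{eq:difference}
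v_2(y_1\xi_1,y_2\xi_2,y_3\xi_3,y_4\xi_4)-\Phi(\xi_1,\xi_2,\xi_3,\xi_4)
\end{equation}
is a sum of products $\langle\xi_i,\xi_j\rangle\langle\xi_k,\xi_l\rangle$, with coefficients $\pm c\lambda_{ij}\lambda_{kl}$ and $\pm t\lambda_{ij}\ell_{kl}$, where $\{i,j,k,l\}=\{1,2,3,4\}$. By~\eqref{eq:lambda} all these coefficients are divisible by $N^2$. Therefore
\begin{equation}\label{eq:A}
\Phi\ \text{ is integral on }R^\vee .
\end{equation}

\emph{Step 4: integrality in degree $6$.} The endomorphism
\[
y\longmapsto\lambda(y_1,y)y_3+\lambda(y_3,y)y_1
\]
of $V$ belongs to $\mathfrak{sp}(V,\lambda)$. It defines a derivation $\partial$ of the algebra of alternating forms, which preserves integrality and kills $u$. Modulo $N$ the endomorphism sends $y_2$ to $y_3$ and kills the other basis vectors. Hence $\nu:=\partial\ell$ is congruent to $\ell_{13}\,y_1^*\wedge y_2^*$ modulo $N$.

The form $\wt\nu\wedge v_2=-\partial v_3$ is integral. Evaluate it on
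\[
(y_1w_1,\ y_2w_1,\ y_1\eta,\ y_2\eta',\ y_3\xi_3,\ y_4\xi_4),\qquad\xi_3,\xi_4\in R^\vee .
\]
On the first two vectors the value of $\wt\nu$ is a unit divided by $N$. On every other pair it is integral. So $N$ divides $v_2(y_1\eta,y_2\eta',y_3\xi_3,y_4\xi_4)$. For $(\xi_1,\xi_2)=(\eta,\eta')$, each product occurring in~\eqref{eq:difference} has denominator dividing $N$. We conclude that
\begin{equation}\label{eq:Bcong}
\Phi(\eta,\eta',\xi_3,\xi_4)\equiv0\pmod N\qquad\text{for all }\xi_3,\xi_4\in R^\vee .
\end{equation}

\emph{Step 5: conclusion.} Direct computation gives
\begin{align*}
\Phi(w_1,w_1,w_1,w_1)&=\frac n{N^2}\big((3a+r')n+b(n^2-n+1)\big),\\
\Phi(\eta,\eta',w_3,w_2)&=(na+b)/N,\\
\Phi(\eta,\eta',w_4,w_2)&=(b-a)/N\qquad\text{if }n\ge3 .
\end{align*}
By~\eqref{eq:Bcong} and the second line, $b\equiv-na\pmod{N^2}$. Substituting in the first line and using~\eqref{eq:A}, we get
\[
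r'\equiv(n^2-n-2)a=(n-2)Na\pmod{N^2}.
\]
If $n=2$ the right-hand side is zero. If $n\ge3$, subtracting the third line from the second shows that $N$ divides $a$. In both cases $N^2$ divides $r'$, and hence it divides $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ranks}}
Choose a frame and write $h=\mu(\lambda)+x\delta$. Let $p$ be a prime factor of $N$ and let $k=\ord_p(N)$. Then $p\mid d$ if and only if $p\mid\lambda$, and $p\mid e$ if and only if $p\mid\Pf(\lambda)$. Clearly (2) implies (1).

Assume (1), and let $\cF$ be such a sheaf, with $e^{\cF}=\eps_\ell$. If $p\mid d$ then $p\nmid2N/d$, and $p^{2k}\mid r$ by Proposition~\ref{prp:bound}. Suppose that $p\mid e$ and $p\nmid d$. Write $c_1(\cF)=th$, so that $r\ell\equiv t\lambda\pmod{p^k}$ by~\eqref{eq:kum}. Neither $\ell$ nor $\lambda$ is divisible by $p$. If $p^k\nmid r$, they are therefore proportional modulo $p$. This is impossible, because $p$ divides $\Pf(\lambda)$ but not $\Pf(\ell)$. Hence $p^k\mid r$, and (3) holds.

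Assume (3). For each $p$ choose $\nu_p\in H^2(A;\ZZ)$ as follows.
\begin{itemize}
\item If $p\nmid e$, let $\nu_p=0$.
\item If $p\mid e$ and $p\nmid d$, let $\nu_p$ be an isotropic class with $p\nmid\nu_p\cdot\lambda$.
\item If $p\mid d$, let $\nu_p$ be a class with $\Pf(\nu_p)=1$.
\end{itemize}
Let $\nu$ be congruent to $\nu_p$ modulo $p^k$ for every $p$. Then $\Pf(\lambda+\nu)$ is prime to $N$, and the radical of $\beta=\eps_\nu$ has index $(N_eN_d)^2$ in $T$. So $T_\beta$ has a weight one representation of dimension $r$. Proposition~\ref{prp:stable} gives a slope stable admissible sheaf $\cF$ of rank $r$ with $e^{\cF}=\beta$. The commutator pairing of $\cF\otimes\cO_X(h)$ is $\eps_{\lambda+\nu}$, which is non degenerate. This proves (2), using neither the hypothesis on $d$ nor the generality of $(X,h)$. \qed

\end{document}
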